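\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmi}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathscr T}
\newcommand{\cO}{\mathcal O}
\newcommand{\un}{\mathbf 1}
\newcommand{\pur}{\mathfrak p}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\thom}{th}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[A short construction of fundamental classes]
{A short construction of fundamental classes in oriented bivariant theories}
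\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'eglise proved that the bivariant theory of an oriented motivic ring
spectrum contains fundamental classes for all global complete intersection
morphisms, with no regularity assumption and no base field. We give a short
proof of this theorem in its original generality. Regular immersions are
handled by one identity, which says that a supported class on the deformation
space has its value at $1$ determined by its value at $0$. General morphisms
are handled by a characterization which mentions no factorization and is
stable under products. The proof needs no double deformation space, no
compatibility of purity isomorphisms with composition, and no comparison of
two factorizations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\noindent\textbf{Fundamental classes.}
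In the formalism of Fulton and MacPherson \cite{FM}, the wrong-way maps
attached to a morphism $f:X\to S$ all come from one element of a bivariant
group. A ring spectrum $\E$ in a motivic triangulated category provides such
groups:
$$
\E_{n,m}(X/S)=\Hom\big(\un_X(m)[n],f^!\E_S\big).
$$
The main theorem of \cite{DegB} supplies the required elements when $\E$ is
oriented. Call $f$ a \emph{global complete intersection}, or \emph{gci}, if it
is a regular closed immersion followed by a smooth separated morphism of
finite type.

\begin{thmi}[{D\'eglise, \cite[Theorems 1 and 2.5.3]{DegB}}]\label{thmi:main}
Let $(\E,c)$ be an absolute oriented ring spectrum, with formal group law $F$.
One can attach to each gci morphism $f:X\to S$, of relative dimension $d$, a
class $\eta_f\in\E_{2d,d}(X/S)$ so that the following statements hold.
\begin{enumerate}
\item \emph{Normalization}.-- The class of an effective Cartier divisor
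 $Z\to X$ is the Chern class with support $c_1^Z(\cO(Z),1)$.
\item \emph{Associativity}.-- If $f$, $g$ and $fg$ are gci, then
 $\eta_{fg}=\eta_g.\eta_f$.
\item \emph{Base change}.-- If $f'$ is the base change of $f$ along a
 transversal morphism $u$, then $u^*\eta_f=\eta_{f'}$.
\item \emph{Excess intersection}.-- If $f'$ is only assumed to be a local
 complete intersection, then $u^*\eta_f=e(\xi).\eta_{f'}$, where $e(\xi)$ is
 the top Chern class of the excess bundle.
\item \emph{Ramification}.-- Let $u:Y\to X$ be a dominant morphism of normal
 schemes and $Z\subset X$ an effective Cartier divisor. If the components
 $T_1,\dots,T_r$ of $u^{-1}Z$ are Cartier, with multiplicities
 $m_1,\dots,m_r$, then
 $$
 u^*\eta_{Z/X}=[m_1]_F\,\eta_{T_1/Y}+_F\dots+_F[m_r]_F\,\eta_{T_r/Y}.
 $$
\item \emph{Duality}.-- If $f$ is smooth, or is a section of a smooth
 morphism, then $y\mapsto y.\eta_f$ is a bijection
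 $\E_{**}(Y/X)\to\E_{**}(Y/S)$ for all $Y/X$ separated of finite type.
\end{enumerate}
This is the only associative family which agrees with Navarro's classes on
regular closed immersions, and with the classes given by Ayoub's purity
isomorphism on smooth morphisms.
\end{thmi}

Here $\cO(Z)$ is the inverse of the ideal of $Z$, which \cite{DegB} denotes by
$\cO(-Z)$. The Cartier hypothesis in (5) is implicit in \emph{op.\ cit.}:
without it the right-hand side is not defined. The aim of this paper is a
short proof of Theorem \ref{thmi:main}.

\bigskip

\noindent\textbf{A substitute for purity.}
Let $Z\subset X$ be a closed subscheme, $C$ its normal cone and $D\to\AA^1$
the deformation space. Restriction to the fibres over $0$ and $1$ gives maps
$$
\E_Z(C)\xleftarrow{\ d_0^*\ }\E_{\AA^1_Z}(D)\xrightarrow{\ d_1^*\ }\E_Z(X).
$$
When purity holds they are bijective, the fundamental class is the transport
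of the Thom class, and every formula can be checked on the normal bundle.
Purity fails for singular schemes. However, there is always a natural map
$\theta:\E_Z(C)\to\E_Z(X)$ such that
$$
\theta\circ d_0^*=d_1^*
$$
(Proposition \ref{prop:theta}). It comes from the exact sequence of a triple,
and is made of pullbacks only. This identity is all that the arguments of the
pure case need. It reduces normalization, associativity and excess
intersection for regular immersions to statements on vector bundles.

\bigskip

\noindent\textbf{A substitute for gluing.}
Say that a class $\alpha$ attached to $f$ is \emph{admissible} if, after any
smooth base change, one has $\eta_k.\alpha=\eta_{fk}$ whenever $k$ and $fk$
are regular closed immersions. A product of admissible classes is admissible.
One equation on the diagonal of a smooth morphism shows both that the class of
that morphism is admissible and that a gci morphism has at most one admissible
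class. Existence, independence of the factorization and associativity then
follow together (Theorem \ref{thm:main}).

\bigskip

\noindent\textbf{Comparison with earlier work.}
The proof in \cite{DegB} has four substantial steps:
\begin{enumerate}
\item[(a)] the construction and associativity of the classes of regular
 immersions, due to Navarro \cite{Nav} after Gabber (see \cite{Riou});
\item[(b)] the compatibility of Ayoub's purity isomorphisms with composition
 \cite[1.7.3]{Ayo};
\item[(c)] the relation $\eta_s.\eta_p=1$ for a section $s$ of a smooth
 morphism $p$, obtained by a deformation and a long diagram chase
 \cite[2.5.1]{DegB};
\item[(d)] the comparison and the composition of factorizations.
\end{enumerate}
The simplest later proof known to us is that of D\'eglise, Jin and Khan
\cite[\S 3]{DJK}. In step (a), they define the class by a boundary map in the
localization sequence of $D$, and prove associativity on the double
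deformation space. They keep (b), and then glue the two systems along
factorizations. Khan \cite{Khan} removes the gluing by deforming an arbitrary
quasi-smooth morphism, which requires the six operations on derived Artin
stacks. For immersions, Tang \cite{Tang26} constructs Gysin maps without
homotopy invariance and composes them by means of nested blow-ups. Higher
coherences are studied in \cite{DFJ}. These later works do not assume an
orientation, and we do not claim to recover their results in that generality.

In the present proof, (a) takes a single one-parameter deformation and no
computation with boundary maps. Steps (b) and (d) disappear, and (c) is a base
change of the equation on the diagonal. The external inputs are the six
functors formalism and the elementary theory of Chern classes. From
\cite{DegB} and \cite{Nav} we take only definitions.

Several ideas are borrowed. The map $\theta$ is a form of Verdier's
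specialization \cite{Ver}. Extending a Thom class from the special fibre of a
deformation is the method of Tang \cite{Tang22}, following Clausen, and
blow-up excision is the basic tool of \cite{Tang26}. Relatives of the identity
$\theta d_0^*=d_1^*$, with supports forgotten, occur in proofs of the
Riemann--Roch theorem \cite{Pan,Nav}. Proving associativity with one
deformation is familiar for Chow groups \cite[6.5]{Ful}. The equation on the
diagonal is implicit in Ayoub's construction, and is the axiom of a
trace-cycle theory in Zavyalov's work \cite{Zav}. What we have not found
elsewhere is the treatment of singular schemes by the one identity above, and
the use of admissible classes in place of gluing.

\subsection*{Outline of the paper}

Section 1 collects background on products, Thom classes and relative
cohomology. Section 2 constructs the classes and proves (1) and (2). Section 3
deduces (3) to (6) and the comparison with Navarro's classes.

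\section*{Notations and conventions}

The setting is that of \cite{DegB}. Schemes are noetherian and finite
dimensional. They belong to a fixed category in which one can form the
subschemes, smooth schemes, fibre products and blow-ups used below. We fix a
motivic triangulated category $\T$ over it, in the sense of \cite{CD},
receiving a premotivic adjunction from the stable homotopy category. Its six
operations satisfy base change, the projection formulas, localization and
homotopy invariance \cite[2.4.50]{CD}.

We also fix an absolute oriented ring spectrum $(\E,c)$. This is a family of
commutative monoids $\E_S$ in $\T(S)$, with transitive isomorphisms
$u^*\E_S\simeq\E_{S'}$, and with compatible classes
$c_S\in\tilde\E^{2,1}(\PP^\infty_S)$ which restrict on $\PP^1_S$ to the
suspension of $1$. We put $K\tw d=K(d)[2d]$. Ranks and dimensions are locally
constant functions, and we argue on each connected component without saying
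so.

An \emph{s-morphism} is a separated morphism of finite type, and \emph{lci}
means local complete intersection. A morphism $u$ is \emph{transversal} to a
gci morphism $f$ if the base change of $f$ along $u$ is lci of the same
relative dimension. We use the following facts freely
(\cite[VII.1, VIII.1]{SGA6}). Composites of lci morphisms are lci, and flat
morphisms are transversal. If $pj$ is lci, with $p$ smooth and $j$ a closed
immersion, then $j$ is regular. In particular an lci closed immersion is
regular, and so is a section of a smooth s-morphism.

\section{Bivariant theories and orientations}

\subsection{Products and base change}

\begin{num}\label{num:biv}
For an s-morphism $f:X\to S$, let $\E(X/S)$ be the sum of the groups
$\E_{n,m}(X/S)$. The projection formula gives maps
$f^*K\otimes f^!K'\to f^!(K\otimes K')$, compatible with composition and base
change. They make $f^!\E_S$ an $\E_X$-module, so a class $\alpha$ extends
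uniquely to a linear map $\tilde\alpha:\E_X(m)[n]\to f^!\E_S$.

For an s-morphism $g:Y\to X$ and $\beta\in\E(Y/X)$, the \emph{product} is
$$
\beta.\alpha=g^!(\tilde\alpha)\circ\beta\in\E(Y/S).
$$
Let $u:S'\to S$ be any morphism, and let $f':X'\to S'$ and $v:X'\to X$ be the
projections of $X'=X\times_SS'$. The \emph{base change}
$u^*\alpha\in\E(X'/S')$ is the image of $\alpha$ under the functor $v^*$,
followed by the exchange map $v^*f^!\to f'^!u^*$. Products are associative and
unital, base change is functorial, and
$u^*(\beta.\alpha)=v^*\beta.u^*\alpha$.

If $Z$ is closed in $X$, then $\E(Z/X)$ is the cohomology with support
$\E_Z(X)$, which depends only on the set $Z$. We put $\E(X)=\E_X(X)$. The cup
product of $a\in\E_Z(X)$ and $b\in\E_T(X)$ is
$a\cup b=(a|_T).b\in\E_{Z\cap T}(X)$. It is compatible with enlarging the
supports.
\end{num}

\subsection{Chern classes and Thom classes}

\begin{num}\label{num:chern}
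We recall the elementary part of orientation theory, for which see
\cite[\S\S 2.1, 2.2]{DegO}. The projective bundle theorem holds for $\E$. The
resulting Chern classes are natural and nilpotent, and they satisfy the
Whitney formula and the relation $c_1(L\otimes L')=F(c_1L,c_1L')$. We write
$e(V)$ for the top Chern class of $V$. A line bundle $L$ on $X$ with a
trivialization $s$ outside $Z$ is classified by a map $X/(X-Z)\to\PP^\infty$.
Pulling back $c$ gives a class $c_1^Z(L,s)\in\E_Z(X)$, which is natural and
lifts $c_1(L)$.

Let $V$ be a vector bundle on $X$, and regard $X$ as its zero section. Put
$\bar V=\PP(V\oplus1)$ and $Q=(V\oplus 1)/\cO(-1)$. By the projective bundle
theorem, the map
\begin{equation}\label{eq:inj}
\E_X(V)=\E_X(\bar V)\longrightarrow\E(\bar V)
\end{equation}
is injective, and its image is the free $\E(X)$-module generated by $e(Q)$.
The \emph{Thom class} $\thom(V)\in\E_X(V)$ is the lift of $e(Q)$. It is
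compatible with base change and with isomorphisms of bundles.

The next two lemmas are standard. We include their proofs for completeness.
\end{num}

\begin{lm}\label{lm:comm}
Let $f:X\to S$ and $g:T\to S$ be s-morphisms, $\alpha\in\E_{2a,a}(X/S)$ and
$\beta\in\E_{2b,b}(T/S)$. Then $f^*\beta.\alpha=g^*\alpha.\beta$ in
$\E(X\times_ST/S)$.
\end{lm}
\begin{proof}
View $\alpha$ and $\beta$ as maps from $f_!\un\tw a$ and $g_!\un\tw b$ to
$\E_S$. Base change and the projection formula give the K\"unneth isomorphism
$(f\times_Sg)_!\un\simeq f_!\un\otimes g_!\un$, which is symmetric in $f$ and
$g$. It turns the two products into $\mu(\beta\otimes\alpha)$ and
$\mu(\alpha\otimes\beta)$, where $\mu$ is the multiplication of $\E_S$. As
$\mu$ is commutative, they differ by the factor $\sigma^{ab}$, where
$\sigma\in\operatorname{Aut}(\un_S)$ is given by the transposition of
$\un\tw1\otimes\un\tw1=\Th(\AA^2_S)$. This transposition comes from an
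automorphism of the bundle $\AA^2_S$, so it fixes the Thom class. That class
is a basis, hence $\sigma$ maps to $1$ in $\E(S)$.
\end{proof}

\begin{lm}\label{lm:thom}
\begin{enumerate}
\item If $s$ is a section of a line bundle $L$ on $X$, with zero scheme $Z$,
 then $s^*\thom(L)=c_1^Z(L,s)$.
\item If $0\to V'\xrightarrow{\iota}V\xrightarrow{\pi}V''\to0$ is an exact
 sequence of vector bundles on $X$, then
 $$
 \thom(V)=\thom(V').\pi^*\thom(V''),\qquad
 \iota^*\thom(V)=e(V'').\thom(V').
 $$
\end{enumerate}
\end{lm}
\begin{proof}
Any section $s$ of $V$ pulls $Q$ back to $V$, so $s^*\thom(V)$ lifts $e(V)$.
Apply this on $\bar V$ to the section $\rho$ of $V(1)$ given by
$\cO(-1)\subset V\oplus1\to V$. This section vanishes exactly on $X$, and over
the open subscheme $V$ it is the tautological section. Hence
$\rho^*\thom(V(1))=\thom(V)$, and $\thom(V)$ is also the unique lift of
$e(V(1))$ through \eqref{eq:inj}.

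For $V=L$, the class $c_1^X(L(1),\rho)$ is such a lift. Pulling back along $s$
gives (1).

In (2), homotopy invariance allows us to pull back to the affine bundle of
splittings, so we may take $V=V'\oplus V''$ and $\rho=(\rho',\rho'')$. By the
Whitney formula, $\rho'^*\thom(V'(1))\cup\rho''^*\thom(V''(1))$ lifts
$e(V(1))$, so it equals $\thom(V)$. Its restriction to $V$ gives the first
formula. The second follows by applying $\iota^*$ and Lemma \ref{lm:comm},
since $\pi\iota$ factors through the zero section of $V''$.
\end{proof}

\subsection{Relative cohomology}

\begin{num}\label{num:rel}
Let $T$ and $A$ be closed in a scheme $W$. Write $i:T\to W$ and
$j:W-A\to W$ for the immersions, and put
$$
\E_T(W,A)=\bigoplus_{n,m}\Hom\big(i_*\un_T,\,j_!j^*\E_W(m)[n]\big).
$$
Thus $\E_T(W,\emptyset)=\E_T(W)$. The functors $i_*$ and $j_!$ commute with
base change. So a morphism $g:W'\to W$ with $g^{-1}T\subset T'$ and
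$g(A')\subset A$ induces a pullback $\E_T(W,A)\to\E_{T'}(W',A')$, functorially
in $g$. Enlarging the support is the case $g=1$. We need four properties.
\begin{itemize}
\item \emph{Triples}.-- For $B\subset A$ closed, there is a long exact
 sequence
 $$
 \cdots\to\E_T(W,A)\to\E_T(W,B)\to\E_{T\cap A}(A,B)\to\cdots
 $$
 It comes from the localization triangle of $A\subset W$, applied to the
 extension by zero of $\E_{W-B}$.
\item \emph{Homotopy}.-- One has $\E_{\AA^1_T}(\AA^1_W,W\times0)=0$, by this
 sequence and homotopy invariance.
\item \emph{Open excision}.-- Restriction to an open neighbourhood of $T$ is
 bijective, because $i_*\un_T$ is extended by zero from that neighbourhood.
\item \emph{Proper excision}.-- If $g$ is proper and is an isomorphism over
 $W-A$, then the map $\E_T(W,A)\to\E_{g^{-1}T}(W',g^{-1}A)$ is bijective.
 Indeed, for $K=j_!j^*\E_W$, the map $K\to g_*g^*K$ is invertible over $W-A$,
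 and over $A$ both sides vanish by proper base change.
\end{itemize}
\end{num}

\section{Construction of the fundamental classes}

\subsection{Specialization}

\begin{num}\label{num:def}
Let $Z\subset X$ be any closed subscheme, with ideal $I$, and let $t$ be the
coordinate of $\AA^1$. Let $M=\Proj\bigoplus_n(I,t)^n$ be the blow-up of
$\AA^1_X$ along $Z\times0$, and $M_0$ its fibre over $t=0$. The element $t$,
placed in degree one, cuts out a closed subscheme $B\subset M_0$. Its
complement is the deformation space (see \cite[5.1]{Ful})
$$
D=D_ZX=M-B=\Spec\,\cO_X[t,I/t].
$$
The fibres of $D$ over $1$ and $0$ are $X$ and the normal cone $C=M_0-B$. We
denote their inclusions by $d_1$ and $d_0$. The ideal generated by $I/t$
defines a closed immersion $\nu:\AA^1_Z\to D$, whose fibres are $Z\subset X$
and the zero section $Z\subset C$. Being proper over $\AA^1_X$, the scheme
$\AA^1_Z$ is closed in $M$ as well.

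For an $X$-scheme $W$ and a closed subscheme $A$ of $W$, write $H(W,A)$ for
the relative cohomology with support in the \emph{whole preimage} of $Z$.
Proper excision and homotopy give
$$
H(M,M_0)\simeq H(\AA^1_X,X\times0)=0.
$$
By the sequence of the triple $(M,M_0,B)$, the restriction
$H(M,B)\to H(M_0,B)$ is therefore bijective.
\end{num}

\begin{df}
The \emph{specialization map} of $(X,Z)$ is the composite
$$
\theta:\ \E_Z(C)\simeq\E_Z(M_0,B)\longrightarrow H(M_0,B)
 \xleftarrow{\ \sim\ }H(M,B)\longrightarrow\E_Z(X).
$$
The successive maps are open excision, enlargement of the support, the inverse
of the bijection above, and restriction to the fibre over $1$.
\end{df}

\begin{prop}\label{prop:theta}
\begin{enumerate}
\item Let $u:X'\to X$ be any morphism, $Z'=Z\times_XX'$, and $u_C:C'\to C$
 the induced map of normal cones. Then $u^*\theta=\theta\,u_C^*$.
\item For every $x\in\E_{\AA^1_Z}(D)$, one has
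\begin{equation}\label{eq:key}
\theta(d_0^*x)=d_1^*x.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(1) The ideal of $Z'$ is generated by $I$. So $u$ induces a morphism $M'\to M$
over $\AA^1$, for which $B'$ is the preimage of $B$, and which restricts to
$u$ and to $u_C$. All the arrows defining $\theta$ are pullbacks, hence
commute with the pullback along this morphism.

(2) By open excision, $x$ is an element of $\E_{\AA^1_Z}(M,B)$. Its image in
$H(M,B)$ restricts on $(M_0,B)$ to the image of $d_0^*x$, and on the fibre
over $1$ to $d_1^*x$.
\end{proof}

\subsection{The regular closed immersion case}

\begin{df}\label{df:reg}
For a regular closed immersion $i:Z\to X$ with normal bundle $N_ZX$, we put
$$
\eta_i=\eta_{Z/X}=\theta\big(\thom(N_ZX)\big)\in\E_Z(X).
$$
\end{df}
If $i$ has codimension $n$, this class lies in $\E_{-2n,-n}(Z/X)$, since
$\theta$ preserves degrees.

\begin{prop}\label{prop:reg}
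\begin{enumerate}
\item The classes $\eta_i$ are stable under transversal base change.
\item If $Z$ is the zero scheme of a section $s$ of a vector bundle $V$, whose
 rank is the codimension of $Z$, then $\eta_i=s^*\thom(V)$.
\item If $Z$ is an effective Cartier divisor, then $\eta_i=c_1^Z(\cO(Z),1)$.
\end{enumerate}
\end{prop}
\begin{proof}
The normal bundle commutes with transversal base change, so (1) follows from
Proposition \ref{prop:theta}(1). By (1), it suffices to prove (2) for the
immersion of the zero section in $V$. Then $D=\AA^1_V$, and $d_0$, $d_1$ are
the constant sections $0$ and $1$. Apply \eqref{eq:key} to the pullback of
$\thom(V)$ to $\AA^1_V$. Finally, (3) follows from (2) and Lemma
\ref{lm:thom}(1).
\end{proof}

\begin{lm}\label{lm:geom}
Let $Z\to Y\to X$ be regular closed immersions. Then $D_ZY\to D_ZX$ is a
regular closed immersion, to which $d_0$ and $d_1$ are transversal. In
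particular, taking $Y=Z$, this holds for $\nu:\AA^1_Z\to D_ZX$.
\end{lm}
\begin{proof}
The map of algebras is onto. Where $t$ is invertible, the immersion is the
product of $Y\to X$ with $\mathbb G_m$. Over $t=0$ it is the inclusion of the
subbundle $N_ZY\subset N_ZX$, say of corank $n$. Let $R$ be the local ring of
$D_ZX$ at a point of $N_ZY$, and $J$ the ideal of $D_ZY$. Choose
$a_1,\dots,a_n\in J$ lifting a regular sequence which generates the image of
$J$ in $R/tR$. Now $t$ is a non-zero-divisor on $R$ and on $R/J$. So
$J\cap tR=tJ$, and the $a_l$ generate $J$ by Nakayama's lemma. The sequence
$(t,a_1,\dots,a_n)$ is regular in the noetherian local ring $R$, hence so is
$(a_1,\dots,a_n)$.
\end{proof}

\begin{prop}\label{prop:assoc}
For regular closed immersions $Z\to Y\to X$, one has
$\eta_{Z/X}=\eta_{Z/Y}.\eta_{Y/X}$.
\end{prop}
\begin{proof}
The preceding lemma allows us to form the class
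$$
x=\eta_{\AA^1_Z/D_ZY}\,.\,\eta_{D_ZY/D_ZX}\in\E_{\AA^1_Z}(D_ZX)
$$
and to restrict it by transversal base change. We get
$d_1^*x=\eta_{Z/Y}.\eta_{Y/X}$. Let $\pi:N_ZX\to N''$ be the quotient by
$N_ZY$. By Proposition \ref{prop:reg}(2) and Lemma \ref{lm:thom}(2),
$$
d_0^*x=\eta_{Z/N_ZY}.\eta_{N_ZY/N_ZX}
 =\thom(N_ZY).\pi^*\thom(N'')=\thom(N_ZX).
$$
The proposition is now the identity \eqref{eq:key}.
\end{proof}

\subsection{The smooth case}

\begin{df}
Let $p:P\to S$ be a smooth s-morphism of relative dimension $d$, with diagonal
$\delta:P\to P\times_SP$. A \emph{trace class} for $p$ is an element
$\omega\in\E_{2d,d}(P/S)$ such that
\begin{equation}\label{eq:trace}
\eta_\delta.p^*\omega=1\quad\text{in }\E(P).
\end{equation}
\end{df}
By Proposition \ref{prop:reg}(1), the base change of a trace class along any
morphism $S'\to S$ is a trace class.

\begin{num}\label{num:smooth}
We recall the class which Theorem \ref{thmi:main} prescribes for $p$
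(\cite[2.3.8, 2.3.10]{DegB}). Let $q$ and $r$ be the first and second
projections of $P\times_SP$; we regard $r$ as the base change of $p$. The
functor $G=\delta^!q^*$ is right adjoint to $L\otimes-$, where
$L=q_\sharp\delta_*\un_P$. The following facts belong to the six functors
formalism \cite[2.4.35, 2.4.50]{CD}.
\begin{itemize}
\item The exchange map $q^*p^!\to r^!p^*$ is invertible. Applying $\delta^!$
 gives an isomorphism $\epsilon:Gp^!\to p^*$.
\item (Morel--Voevodsky.) For the immersion $\delta$ of smooth $P$-schemes,
 the maps $d_0$ and $d_1$ induce isomorphisms of motives with support. They
 identify $L$ with the Thom space of the normal bundle $N_\delta$, which is
 $\otimes$-invertible.
\end{itemize}
Ayoub's purity isomorphism $\pur:L\otimes\E_P\to p^!\E_S$ is the adjoint of
$\epsilon^{-1}$. It is $\E_P$-linear, since the exchange map and the
adjunction are compatible with the tensor action of $\T(S)$.

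The Thom class of $N_\delta$ is a map $a:L\to\E_P\tw d$. Its linear extension
$\tilde a:L\otimes\E_P\to\E_P\tw d$ is invertible, because on an open set
where $N_\delta$ is trivial it is multiplication by a unit. The class
$\eta_p$ is defined by
\begin{equation}\label{eq:smooth}
\tilde\eta_p=\pur\circ\tilde a^{-1}:\ \E_P\tw d\xrightarrow{\ \sim\ }p^!\E_S.
\end{equation}
\end{num}

\begin{prop}\label{prop:trace}
The class $\eta_p$ is a trace class.
\end{prop}
\begin{proof}
On cohomology, the isomorphism of Morel and Voevodsky induces
$d_1^*(d_0^*)^{-1}$, which is $\theta$ by \eqref{eq:key}. Hence
$\eta_\delta:\un_P\to G(\E_P\tw d)$ is the adjoint of $a$. By the definitions
in \ref{num:biv},
$$
\eta_\delta.p^*\eta_p=\epsilon\circ G(\tilde\eta_p)\circ\eta_\delta.
$$
Let $1_\E:\un_P\to\E_P$ be the unit. The map
$G(\tilde\eta_p)\circ\eta_\delta$ is adjoint to
$\pur\circ\tilde a^{-1}\circ a=\pur\circ(L\otimes1_\E)$. By the definition of
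$\pur$, it therefore equals $\epsilon^{-1}\circ1_\E$.
\end{proof}

\begin{lm}\label{lm:graph}
Let $\omega$ be a trace class for $p:P\to S$. Let $j:X\to P$ be a closed
immersion, with graph $\gamma:X\to P\times_SX$. Then every
$\alpha\in\E_{2n,n}(X/S)$ satisfies
$$
\alpha=\eta_\gamma.p^*\alpha.\omega.
$$
\end{lm}
\begin{proof}
Put $f=pj$. The base change along $j$ of
$P\xrightarrow{\delta}P\times_SP\xrightarrow{r}P$ is
$X\xrightarrow{\gamma}P\times_SX\to X$, and $\gamma$ is regular of the same
codimension as $\delta$. So \eqref{eq:trace} gives
$\eta_\gamma.f^*\omega=1$. By Lemma \ref{lm:comm},
$\eta_\gamma.p^*\alpha.\omega=\eta_\gamma.f^*\omega.\alpha=\alpha$.
\end{proof}

\subsection{The general case}

\begin{df}
Let $f:X\to S$ be an lci s-morphism of relative dimension $d$. A class
$\alpha\in\E_{2d,d}(X/S)$ is \emph{admissible} if it has the following
property. Let $u:S'\to S$ be smooth, let $f':X'\to S'$ be the base change of
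$f$, and let $k:W\to X'$ be a regular closed immersion such that $f'k$ is a
closed immersion. Then
$$
\eta_k.u^*\alpha=\eta_{f'k}.
$$
\end{df}
The right-hand side makes sense: the closed immersion $f'k$ is lci, hence
regular.

\begin{prop}\label{prop:adm}
\begin{enumerate}
\item The class $\eta_i$ of a regular closed immersion is admissible.
\item Every trace class is admissible.
\item If $\alpha$ is admissible for $f:X\to S$ and $\beta$ is admissible for
 $g:Y\to X$, then $\beta.\alpha$ is admissible for $fg$.
\item Let $f=pj$, with $j$ a regular closed immersion and $p$ a smooth
 s-morphism. If $\alpha$ is admissible for $f$, then $\alpha=\eta_j.\eta_p$.
\end{enumerate}
\end{prop}
\begin{proof}
Point (1) follows from Propositions \ref{prop:reg}(1) and \ref{prop:assoc}.

In the situation of (4), take $u=p$ and let $k=\gamma$ be the graph of $j$.
Then $f'k=j$, so $\eta_\gamma.p^*\alpha=\eta_j$. By Lemma \ref{lm:graph},
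\begin{equation}\label{eq:fact}
\alpha=\eta_j.\omega\qquad\text{for every trace class $\omega$ of $p$.}
\end{equation}
This proves (4). For (2), let $\omega$ be a trace class for $p$, and let $u$,
$p'$, $k$ be as in the definition. The class $\eta_{p'k}$ is admissible by
(1), and $u^*\omega$ is a trace class for $p'$. So \eqref{eq:fact}, applied to
the composite $p'k$, gives $\eta_{p'k}=\eta_k.u^*\omega$.

For (3), let $u:S'\to S$ be smooth and let $v:X'\to X$ be its base change. Let
$k:W\to Y'$ be a regular closed immersion such that $f'g'k$ is a closed
immersion. As $f'$ is separated, $g'k$ is a closed immersion too, and it is
regular. Hence
$$
\eta_k.u^*(\beta.\alpha)=(\eta_k.v^*\beta).u^*\alpha
 =\eta_{g'k}.u^*\alpha=\eta_{f'g'k},
$$
as required.
\end{proof}

\begin{thm}\label{thm:main}
Every gci morphism $f$ has exactly one admissible class $\eta_f$. It is the
class of Definition \ref{df:reg} if $f$ is a regular closed immersion, and the
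class \eqref{eq:smooth} if $f$ is smooth. If $f$, $g$ and $fg$ are gci, then
$\eta_{fg}=\eta_g.\eta_f$.
\end{thm}
\begin{proof}
Choose a factorization $f=pj$. The class $\eta_j.\eta_p$ is admissible by
Proposition \ref{prop:trace} and points (1) to (3) above. By (4) it is the
only one. The other assertions hold because each of the classes they mention
is admissible.
\end{proof}

With Proposition \ref{prop:reg}(3), this proves statements (1) and (2) of
Theorem \ref{thmi:main}.

\section{Intersection formulas and duality}

\subsection{Base change and excess intersection}

\begin{num}
Let $f=pj:X\to P\to S$ be a gci morphism, with virtual tangent bundle
$\tau_f=[j^*T_p]-[N_j]$. Let $u:S'\to S$ be a morphism such that the base
change $f'=p'j'$ is lci, and let $v:X'\to X$ be the projection. Then $j'$ is
regular, and $N_{j'}$ is a subbundle of $v^*N_j$. The \emph{excess bundle} is
$\xi=v^*N_j/N_{j'}$. Its class in $K_0(X')$ is
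$\tau_{f'}-v^*\tau_f$,\footnote{This difference is printed with the opposite
sign in \cite[3.1.1]{DegB}; the degrees force the sign used here.}
so $e(\xi)$ does not depend on the factorization. One has $\xi=0$ exactly when
$u$ is transversal to $f$. The next proposition thus gives both (3) and (4) of
Theorem \ref{thmi:main}.
\end{num}

\begin{prop}\label{prop:excess}
One has $u^*\eta_f=e(\xi).\eta_{f'}$.
\end{prop}
\begin{proof}
The class $u^*\eta_p$ is a trace class, hence admissible, hence equal to
$\eta_{p'}$. By associativity we may therefore assume that $f=j$ is a closed
immersion. Proposition \ref{prop:theta}(1) and Lemma \ref{lm:thom}(2) give
$$
u^*\eta_j=\theta\big(e(\xi).\thom(N_{j'})\big).
$$
Let $\nu:\AA^1_{X'}\to D_{X'}S'$ be as in \ref{num:def}, and put
$x=e(\xi).\eta_\nu$, with $\xi$ pulled back to $\AA^1_{X'}$. By Lemma
\ref{lm:geom} and Proposition \ref{prop:reg}, we have
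$d_0^*x=e(\xi).\thom(N_{j'})$ and $d_1^*x=e(\xi).\eta_{j'}$. We conclude by
\eqref{eq:key}.
\end{proof}

\begin{cor}
For a regular closed immersion $Z\to X$, the class $\eta_{Z/X}$ is the one
defined by Navarro.
\end{cor}
\begin{proof}
In codimension $0$ both classes are $1$. In codimension $n>0$, let
$b:\tilde X\to X$ be the blow-up along $Z$, with exceptional divisor
$\tilde Z=\PP(N_ZX)$. The proposition and normalization give
$$
b^*\eta_{Z/X}
 =c_{n-1}\big(N_ZX/\cO(-1)\big)\,.\,c_1^{\tilde Z}\big(\cO(\tilde Z),1\big).
$$
Navarro's class is by definition the unique solution of this equation
\cite[2.7]{Nav}.\footnote{The expanded formula printed in \cite[2.4.5]{DegB}
has one factor $c_1(\cO(-1))$ too many, as its degree shows.}
\end{proof}

An associative family is determined by its values on regular closed immersions
and smooth morphisms. So this corollary and Theorem \ref{thm:main} prove the
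last assertion of Theorem \ref{thmi:main}.

\subsection{Ramification}

On a normal scheme, a Cartier divisor is determined by its multiplicities.
Statement (5) of Theorem \ref{thmi:main} is therefore a case of the following
one.

\begin{prop}
Let $u:Y\to X$ be a morphism and $Z\subset X$ an effective Cartier divisor.
Suppose that $T=u^{-1}Z$ is the sum $\sum_lm_lT_l$, where the $T_l$ are
effective Cartier divisors and $m_l>0$. Then, in $\E_T(Y)$, the classes
$\eta_{T_l/Y}$ are nilpotent and
$$
u^*\eta_{Z/X}=\eta_{T/Y}
 =[m_1]_F\,\eta_{T_1/Y}+_F\dots+_F[m_r]_F\,\eta_{T_r/Y}.
$$
\end{prop}
\begin{proof}
The first equality is transversal base change. Put $L_l=\cO(T_l)$ and
$W=\bar L_1\times_Y\dots\times_Y\bar L_r$. Let $W_l\subset W$ be the preimage
of the zero section of $L_l$, and $\Delta=\sum_lm_lW_l$. The canonical
sections of the $L_l$ define a morphism $Y\to W$, which pulls $W_l$ back to
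$T_l$ and $\Delta$ back to $T$. By transversal base change, it suffices to
prove the remaining assertions for the divisor $\Delta$ of $W$.

The complement $W-\Delta$ is a vector bundle over $Y$. So
$\E(W)\to\E(W-\Delta)$ is onto, and $\E_\Delta(W)\to\E(W)$ is injective. The
latter map is $\E(Y)$-linear and multiplicative, and by normalization it sends
the class of a divisor to the first Chern class of its line bundle. The
assertions now follow from the properties of $c_1$ recalled in
\ref{num:chern}.
\end{proof}

\subsection{Duality}

For an s-morphism $g:Y\to X$, the map $y\mapsto y.\eta_f$ is composition with
$g^!(\tilde\eta_f)$. The next proposition thus gives statement (6), and
completes the proof of Theorem \ref{thmi:main}.

\begin{prop}
If a gci morphism $f:X\to S$ is smooth, or is a section of a smooth morphism,
then $\tilde\eta_f:\E_X\tw d\to f^!\E_S$ is an isomorphism.
\end{prop}
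\begin{proof}
The smooth case is \eqref{eq:smooth}. Let $f$ be a section of a smooth
morphism $p$. By base change along open immersions the assertion is local, so
we may assume that $p$ is an s-morphism. Associativity gives
$\eta_f.\eta_p=1$, which means that $f^!(\tilde\eta_p)\circ\tilde\eta_f$ is
the identity, up to twist. As $\tilde\eta_p$ is invertible, so is
$\tilde\eta_f$.
\end{proof}

\begin{rem}
The same arguments show that statements (1) to (3) of Theorem \ref{thmi:main}
already characterize the classes $\eta_f$. Let $\eta'$ be another family
satisfying them. By (1) and (2), it agrees with $\eta$ on the zero section of
a bundle of positive rank with a full flag. By (3) and the splitting
principle, the flag is unnecessary. Rank $0$ follows from
$\eta'_{\mathrm{id}}.\thom(\AA^1)=\thom(\AA^1)$. For a regular closed
immersion $i$, we then have
$\eta'_i=d_1^*\eta'_\nu=\theta(d_0^*\eta'_\nu)=\eta_i$. Finally, (2) and (3)
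now say that each $\eta'_f$ is admissible.
\end{rem}

\end{document}
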